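# Learning Distributions of Bounded VC-Dimension in the Huge Object Model: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

In the huge object model, an algorithm draws samples from a distribution over $\{0,1\}^n$ and pays for every bit that it reads. Chakraborty, Fischer, Ghosh, Mishra and Sen [COLT 2023] showed that a distribution whose support has bounded VC-dimension can be learned, up to a permutation of the indices, with a number of queries independent of $n$. On other inputs their learner may give up, but it is unlikely to return a wrong answer.

We give a short proof of this theorem. It rests on one elementary inequality about two independent samples, applied once to the rows and once to the columns of the matrix of sampled strings. The proof covers the extensions to clusterable distributions and to distributions that are only close to bounded VC-dimension. For every fixed VC-dimension, it gives a query bound that is an explicit polynomial in the inverse of the proximity parameter.

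## 1 Introduction

Distribution testing usually treats a sample as an atom that is read at unit cost. This is unrealistic when the samples are very long strings, and Goldreich and Ron [GR23] introduced the *huge object model* for that situation. An algorithm receives independent samples from a distribution $D$ over $\{0,1\}^n$, but sees a bit of a sample only by querying it. Distributions are compared by the Earth Mover Distance $d_{EM}$ over the normalized Hamming distance.

Chakraborty, Fischer, Ghosh, Mishra and Sen [CFG+23] singled out the properties that do not depend on the order of the coordinates.

**Definition 1.1 (Index-invariant property).** For a permutation $\sigma$ of $[n]$, let $D_\sigma$ be the distribution of $(X_{\sigma(1)},\dots,X_{\sigma(n)})$, where $X\sim D$. A set $\mathcal P$ of distributions is *index-invariant* if $D\in\mathcal P$ implies $D_\sigma\in\mathcal P$ for every $\sigma$.

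To test such a property, it is enough to learn $D$ up to a permutation. We call $D'$ *$\varepsilon$-accurate* for $D$ if $d_{EM}(D,D'_\sigma)<\varepsilon$ for some $\sigma$.

**Definition 1.2 (Learner).** An *$\varepsilon$-learner* for a class of distributions is an algorithm that outputs either the full description of a distribution or FAIL, with two guarantees:

1. If $D$ is in the class, the output is an $\varepsilon$-accurate distribution with probability at least $2/3$.
2. For every $D$, the probability of outputting a distribution that is not $\varepsilon$-accurate is at most $1/3$.

### 1.1 Our Results

We prove the main theorem of [CFG+23] in the following form. The VC-dimension of a distribution means that of its support. Statement numbers from [CFG+23] refer to its arXiv version.

**Theorem 1.3 (Main learning result).** There is an absolute constant $C$ such that the following holds for all $d,n\in\mathbb N$ and $\varepsilon\in(0,1)$. The distributions over $\{0,1\}^n$ that are $\varepsilon/30$-close to a distribution of VC-dimension at most $d$ have a non-adaptive $\varepsilon$-learner using at most
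$$(C/\varepsilon)^{d+2}\ \text{ samples}\qquad\text{and}\qquad (C/\varepsilon)^{2^{d+1}+d+3}\ \text{ queries}.$$

This contains Theorem 1.2 of [CFG+23]. It also contains the formal version, their Theorem 5.1, which treats distance $\beta$ from VC-dimension $d$ with $\varepsilon=17(3\alpha+\beta/\alpha)<1$. Indeed, those parameters force $\alpha<1/51$, and hence $\beta\le\alpha\varepsilon/17\le\varepsilon/30$.

**Corollary 1.4 (Testing).** An index-invariant property whose members all have VC-dimension at most $d$ can be $\varepsilon$-tested non-adaptively within the same bounds, with $2C$ in place of $C$.

For a small constant $\varepsilon$, these bounds are $2^{O(d)}$ samples and $2^{O(2^d)}$ queries. They match the lower bounds of [CFG+23, Theorem 1.4] up to the constants in the exponents.

The same proof gives the general clustering results of that paper, Theorem 4.2 and Corollary 5.3 there. A distribution is *$(\zeta,\delta,r)$-clusterable* if at least $1-\zeta$ of its mass lies in a union of at most $r$ disjoint sets, each of diameter at most $\delta$.

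**Theorem 1.5 (Learning clusterable distributions).** Let $\zeta,\delta,\alpha,\beta\in(0,1)$. Provided that $\varepsilon<1$, each of the following classes has a non-adaptive $\varepsilon$-learner using $O(r/\varepsilon^2)$ samples and $O(r2^r/\varepsilon^4)$ queries:

1. the $(\zeta,\delta,r)$-clusterable distributions, with $\varepsilon=17(\delta+\zeta)$;
2. the distributions $\beta$-close to a $(0,\alpha,r)$-clusterable one, with $\varepsilon=17(3\alpha+\beta/\alpha)$.

#### Comparison with the earlier proof:

The proof in [CFG+23] is the only earlier one that we know of. It hits every heavy cluster with a sample, estimates pairwise distances, assigns a second sample to the centers found, and estimates the cluster weights. A converse analysis then handles inputs that cannot be clustered. None of these steps is needed here, and our algorithm never looks for clusters.

There is also a quantitative difference. Theorem 1.2 of [CFG+23] states a bound of $\mathrm{poly}(1/\varepsilon)$ queries. However, Algorithm 1 of the arXiv version reads a number of indices exponential in the number of clusters, which is of order $\varepsilon^{-d}$ for fixed $d$. Theorem 1.3 gives the polynomial bound as stated.

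#### Sources of the ingredients:

Four ideas are taken from [CFG+23]: rebuilding the samples by repeating randomly chosen columns, covering the support by Haussler's theorem, converting a coupling into a permutation by Birkhoff's theorem, and deriving the tester from the learner. The Earth Mover Distance between distributions of column types also appears in later work on distance estimation [CFG+25].

Both halves of our sampling lemma are versions of standard facts about empirical distributions. For the upward bias of empirical transport distances, and for comparisons between independent samples, see [BM21, PS22]. For upper bounds through a distribution of small support, see [Dud69, BL14]. Approximating a matrix of bounded VC-dimension by polynomially many blocks is familiar from [AFN07, LS10].

Our contribution is the observation that the same two-sample check, run in both directions of the matrix, yields the whole theorem.

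### 1.2 Organization of the paper

Section 2 explains the idea, and Section 3 fixes notation. Section 4 presents and analyzes the algorithm, and proves Theorem 1.5. Section 5 deduces Theorem 1.3 and Corollary 1.4. Appendix A records the variance bound that we use.

## 2 Technical overview of our proof

Write the samples as the rows of a matrix $M$. The natural learner reads a few random columns of $M$, repeats them until there are $n$ columns, and outputs a uniform distribution over the resulting rows. It can err for two reasons: the sampled rows may represent $D$ badly, or the sampled columns may represent the columns of $M$ badly.

**Detecting a bad sample:** In both cases, an empirical distribution $\hat\mu$ is far from its source $\mu$. We detect this by drawing a second empirical distribution $\hat\mu'$. If $\hat\mu$ is far from $\mu$, a single Lipschitz function witnesses this, and the same function is likely to separate $\hat\mu$ from $\hat\mu'$. Conversely, if $\mu$ is close to a distribution of small support, then both samples are close to that distribution, and so to each other.

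**Where the VC-dimension enters:** Both checks pass when $D$ is close to a distribution with few distinct rows and few distinct columns. A matrix of bounded VC-dimension has a transpose of bounded VC-dimension, so Haussler's theorem supplies both approximations.

## 3 Preliminaries

For two binary strings, or two binary matrices of the same dimensions, $d_H$ denotes the fraction of entries in which they differ. For distributions $\mu,\nu$ over $\{0,1\}^N$, the distance $d_{EM}(\mu,\nu)$ is the minimum of $\mathbb E\,d_H(X,Y)$ over all couplings of $X\sim\mu$ and $Y\sim\nu$. It is a metric, it is at most $\frac12\|\mu-\nu\|_1$, and it is unchanged when one index permutation is applied to both distributions. We say that $\mu$ is *$\beta$-close* to $\nu$ if $d_{EM}(\mu,\nu)\le\beta$.

An *$\varepsilon$-tester* for $\mathcal P$ accepts every member of $\mathcal P$, and rejects every distribution at distance at least $\varepsilon$ from all members, in each case with probability at least $2/3$. An algorithm is *non-adaptive* if it chooses all its queries before seeing any answer.

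A set $V\subseteq\{0,1\}^N$ *shatters* $I\subseteq[N]$ if its projection to $I$ is all of $\{0,1\}^I$. Its *VC-dimension* is the largest size of a shattered set.

**Fact 3.1 (Kantorovich–Rubinstein duality; see [Vil03, Theorem 1.14]).** We have
$$d_{EM}(\mu,\nu)=\max_f\,(\mathbb E_\mu f-\mathbb E_\nu f),$$
where $f$ ranges over the functions with $|f(x)-f(y)|\le d_H(x,y)$ for all $x,y$.

On a finite space this is linear programming duality. Since $d_H\le1$, we may shift $f$ so that its values lie in $[0,1]$.

For a binary matrix $P$, let $\mathrm{row}(P)$ and $\mathrm{col}(P)$ be the distributions of a uniformly random row and a uniformly random column. Let $P_\sigma$ be the matrix whose $j$-th column is column $\sigma(j)$ of $P$, so that $\mathrm{row}(P_\sigma)=\mathrm{row}(P)_\sigma$.

**Observation 3.2 (Matrices and EMD).** Let $P,Q$ be binary matrices of the same dimensions, with $n$ columns.

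1. Both $d_{EM}(\mathrm{row}(P),\mathrm{row}(Q))$ and $d_{EM}(\mathrm{col}(P),\mathrm{col}(Q))$ are at most $d_H(P,Q)$.
2. Some permutation $\sigma$ satisfies $d_H(P,Q_\sigma)\le d_{EM}(\mathrm{col}(P),\mathrm{col}(Q))$.

*Proof.* For the first part, couple rows, or columns, that have the same index. For the second, take an optimal coupling and split its mass equally among identical columns. This gives an $n\times n$ doubly stochastic matrix, scaled by $1/n$. By Birkhoff's theorem [Bir46], every doubly stochastic matrix is a convex combination of permutation matrices. One of these permutations costs no more than the coupling. ∎

## 4 Learning distributions that are close to block distributions

**Definition 4.1 (Block distribution).** A distribution over $\{0,1\}^n$ is an *$(r,k)$-block distribution* if its support has at most $r$ strings, and $[n]$ can be partitioned into at most $k$ sets on each of which every one of these strings is constant.

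**Theorem 4.2 (Learning near block distributions).** For all $r,k\ge1$ and $\varepsilon\in(0,1)$, Algorithm 1 is a non-adaptive $\varepsilon$-learner for the distributions that are $\varepsilon/15$-close to an $(r,k)$-block distribution. It takes $O(r/\varepsilon^2)$ samples and makes $O(rk/\varepsilon^4)$ queries.

For a matrix $P$ with $2s$ rows, we write $P^+$ for its first $s$ rows and $P^-$ for its last $s$ rows.

> **Algorithm 1: Compare-and-Learn**
>
> Set $\gamma=\varepsilon/500$, $\ s=\lceil 625r/\gamma^2\rceil$ and $q=2\lceil 625k/\gamma^2\rceil$.
>
> **(i)** Take $2s$ samples from $D$, and regard them as the rows of a $2s\times n$ matrix $M$.
>
> **(ii)** Query $q$ columns of $M$, chosen uniformly and independently. Repeat them cyclically to fill a $2s\times n$ matrix $B$. Build $B'$ in the same way from $q$ further independent choices. (If $n<q$, query all of $M$ instead, and set $B=B'=M$.)
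>
> **(iii)** Compute
> $$a=d_{EM}(\mathrm{col}(B),\mathrm{col}(B')),\qquad b=d_{EM}(\mathrm{row}(B^+),\mathrm{row}(B^-)),\qquad \Delta=4a+b+5\gamma.$$
>
> **(iv)** If $\Delta<\varepsilon$, output $D'=\mathrm{row}(B^+)$. Otherwise output FAIL.

### 4.1 A lemma and an event for the correctness of Compare-and-Learn

**Definition 4.3 ($m$-sample).** Draw finitely many independent points $Z_i\sim\mu$, and give them fixed weights $w_i\in[0,1/m]$ that sum to $1$. The resulting random distribution is called an *$m$-sample* of $\mu$.

Unequal weights are allowed only because $q$ need not divide $n$. By Observation A.1, a weighted average of this kind deviates from its mean, in expectation, by at most the standard deviation of one term divided by $\sqrt m$.

**Lemma 4.4 (Two-sample inequality).** Let $\mu,\nu$ be distributions over $\{0,1\}^N$, where $\nu$ has support size at most $\ell$. Let $\hat\mu,\hat\mu'$ be independent $m$-samples of $\mu$, with $m\ge625\ell/\gamma^2$. Then, with probability at least $22/25$,
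$$d_{EM}(\mu,\hat\mu)-\gamma\ \le\ d_{EM}(\hat\mu,\hat\mu')\ \le\ 2\,d_{EM}(\mu,\nu)+2\gamma .$$

*Proof.* For the left inequality, condition on $\hat\mu$. Let $f$, with values in $[0,1]$, attain the maximum in Fact 3.1 for the pair $\mu,\hat\mu$. Then
$$d_{EM}(\hat\mu',\hat\mu)\ \ge\ \mathbb E_{\hat\mu'}f-\mathbb E_{\hat\mu}f\ \ge\ d_{EM}(\mu,\hat\mu)-|\mathbb E_{\hat\mu'}f-\mathbb E_\mu f| .$$
The last term has expectation at most $1/(2\sqrt m)\le\gamma/25$. By Markov's inequality, it exceeds $\gamma$ with probability at most $1/25$.

For the right inequality, extend the points $Z_i$ of $\hat\mu$ to independent pairs $(Z_i,Y_i)$, each drawn from an optimal coupling of $\mu$ and $\nu$. Let $\hat\nu$ give weight $w_i$ to $Y_i$. The triangle inequality through $\hat\nu$ gives
$$d_{EM}(\hat\mu,\nu)-d_{EM}(\mu,\nu)\ \le\ \Big|\sum_i w_i\,d_H(Z_i,Y_i)-d_{EM}(\mu,\nu)\Big|+\frac12\sum_y|\hat\nu(y)-\nu(y)| .$$
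The indicator of $Y_i=y$ has variance at most $\nu(y)$. So, by Observation A.1 and Cauchy–Schwarz, the right side has expectation at most
$$\frac1{2\sqrt m}+\frac12\sum_y\sqrt{\frac{\nu(y)}m}\ \le\ \frac{1+\sqrt\ell}{2\sqrt m}\ \le\ \frac\gamma{25}.$$
Hence $d_{EM}(\hat\mu,\nu)\le d_{EM}(\mu,\nu)+\gamma$, except with probability $1/25$. The same holds for $\hat\mu'$. The triangle inequality through $\nu$ and a union bound over the three exceptions complete the proof. ∎

Now fix an arbitrary input $D$ and an arbitrary $(r,k)$-block distribution $D_0$, and let $\beta=d_{EM}(D,D_0)$. For the analysis only, draw each row of $M$ together with a partner from an optimal coupling of $D$ and $D_0$. The partners form a matrix $M_0$ with at most $k$ distinct columns. We also name two quantities that the algorithm does not see:
$$\rho=d_{EM}(\mathrm{row}(M^+),\mathrm{row}(M^-)),\qquad \eta=d_{EM}(\mathrm{col}(M),\mathrm{col}(B)).$$

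**Lemma 4.5 (The event GOOD).** Let GOOD be the event that both of the following hold:
$$d_{EM}(D,\mathrm{row}(M^+))-\gamma\ \le\ \rho\ \le\ 2\beta+2\gamma, \tag{1}$$
$$\eta-\gamma\ \le\ a\ \le\ 2\beta+4\gamma. \tag{2}$$
Then $\Pr(\mathrm{GOOD})\ge 18/25>2/3$.

*Proof.* The distributions $\mathrm{row}(M^+)$ and $\mathrm{row}(M^-)$ are independent $s$-samples of $D$. By Lemma 4.4 with $\nu=D_0$, (1) fails with probability at most $3/25$.

The distance $d_H(M,M_0)$ is an average of $2s$ independent copies of a $[0,1]$-valued variable of mean $\beta$. By Observation A.1 and Markov's inequality, it exceeds $\beta+\gamma$ with probability at most $1/25$. Condition on any $M,M_0$ for which it does not. By Observation 3.2, $\mathrm{col}(M)$ is then $(\beta+\gamma)$-close to $\mathrm{col}(M_0)$.

If $n<q$, then $a=\eta=0$ and (2) holds. Otherwise each of the $q$ choices is repeated at most $\lceil n/q\rceil\le2n/q$ times, so $\mathrm{col}(B)$ and $\mathrm{col}(B')$ are independent $(q/2)$-samples of $\mathrm{col}(M)$. By Lemma 4.4 with $\nu=\mathrm{col}(M_0)$, (2) fails with probability at most $3/25$. The three failure probabilities add up to $7/25$. ∎

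### 4.2 Proof of Theorem 4.2 (Correctness of Compare-and-Learn)

The algorithm takes $2s$ samples and makes at most $4sq$ queries, all chosen in advance. This gives the complexity bounds.

Assume that GOOD holds, and let $D'=\mathrm{row}(B^+)$. By Observation 3.2, there is a permutation $\sigma$ with $d_H(M,B_\sigma)\le\eta$. Equivalently,
$$d_H(M^+,B_\sigma^+)+d_H(M^-,B_\sigma^-)\le2\eta .$$
Permuting the columns of $B$ does not change $b$. Therefore Observation 3.2 and the triangle inequality give
$$d_{EM}(\mathrm{row}(M^+),D'_\sigma)\le2\eta\qquad\text{and}\qquad|\rho-b|\le2\eta. \tag{3}$$

By (3) and the left inequalities of (1) and (2), the number $\Delta$ bounds the error:
$$d_{EM}(D,D'_\sigma)\ \le\ (\rho+\gamma)+2\eta\ \le\ b+4\eta+\gamma\ \le\ b+4a+5\gamma\ =\ \Delta .$$
So under GOOD, any distribution that is output is $\varepsilon$-accurate. We assumed nothing about $D$, and $D_0$ can always be taken to be the point mass on $0^n$. This proves the second guarantee of Definition 1.2.

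For the first guarantee, choose $D_0$ with $\beta\le\varepsilon/15$. By (3) and (2), we have $b\le\rho+2\eta\le\rho+2a+2\gamma$. The right inequalities of (1) and (2) now give
$$\Delta\ \le\ \rho+6a+7\gamma\ \le\ 14\beta+33\gamma\ \le\ \Big(\frac{14}{15}+\frac{33}{500}\Big)\varepsilon\ <\ \varepsilon .$$
So under GOOD the algorithm outputs $D'$, which is $\varepsilon$-accurate. ∎

### 4.3 Proof of Theorem 1.5 (Clusterable distributions)

Given a $(\zeta,\delta,r)$-clusterable distribution, choose a representative in each nonempty cluster. Move the mass of each cluster to its representative, and move the remaining mass to any one representative. The cost is at most $\delta+\zeta$.

The result is supported on at most $r$ strings. Grouping the indices by the bits that these strings have there shows that it is an $(r,2^r)$-block distribution.

Thus the distributions in the first class are within $\delta+\zeta$ of an $(r,2^r)$-block distribution, and those in the second class are within $\alpha+\beta$ of one. In each case the distance is at most $\varepsilon/17$, so Theorem 4.2 applies with $k=2^r$. ∎

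## 5 Testing properties with bounded VC-dimension

It remains to approximate a distribution of bounded VC-dimension by a block distribution of polynomial size. Write
$$h(d,\alpha)=\left\lfloor e(d+1)(2e/\alpha)^d\right\rfloor\qquad\text{and}\qquad d^*=2^{d+1}-1.$$

**Lemma 5.1 (Block approximation).** For every $\alpha\in(0,1)$, a distribution of VC-dimension at most $d$ is $2\alpha$-close to an $(h(d,\alpha),h(d^*,\alpha))$-block distribution.

### 5.1 Two facts from VC theory, and the proof of Lemma 5.1

**Theorem 5.2 (Haussler's packing theorem [Hau95, Corollary 1]).** Let $V\subseteq\{0,1\}^N$ have VC-dimension at most $d$, let $p$ be a distribution over $[N]$, and let $\alpha\in(0,1)$. Put $d_p(x,y)=\Pr_{i\sim p}[x_i\ne y_i]$. If $W\subseteq V$ satisfies $d_p(x,y)>\alpha$ for all distinct $x,y\in W$, then $|W|\le h(d,\alpha)$.

A maximal such $W$ is an *$\alpha$-cover*: every member of $V$ is within $d_p$-distance $\alpha$ of a member of $W$.

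**Observation 5.3 (Dual VC-dimension [Ass83]).** If the rows of a binary matrix have VC-dimension at most $d$, then its columns have VC-dimension at most $d^*$.

*Proof.* Suppose that the columns shatter $2^{d+1}$ rows, and label these rows by the strings $u\in\{0,1\}^{d+1}$. For each $i\in[d+1]$, some column has the entry $u_i$ in row $u$ for every $u$. The rows shatter these $d+1$ columns, a contradiction. ∎

*Proof of Lemma 5.1.* Let $D$ have VC-dimension at most $d$. Theorem 5.2 with $p$ uniform gives an $\alpha$-cover $S$ of its support, with $|S|\le h(d,\alpha)$. Moving each string to a nearest member of $S$ yields a distribution $D_1$ over $S$ that is $\alpha$-close to $D$.

Consider the matrix whose rows are the members of $S$. Since $S$ lies in the support of $D$, the columns of this matrix have VC-dimension at most $d^*$. Theorem 5.2 with $p=D_1$ gives an $\alpha$-cover of the columns. That is, there is a map $g:[n]\to[n]$ taking at most $h(d^*,\alpha)$ values such that
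$$\Pr_{X\sim D_1}[X_j\ne X_{g(j)}]\le\alpha\qquad\text{for every } j\in[n].$$

Let $D_0$ be the distribution of $(X_{g(1)},\dots,X_{g(n)})$ for $X\sim D_1$. Averaging over $j$ shows that $D_0$ is $\alpha$-close to $D_1$. Its support has at most $|S|$ strings, and each of them is constant on every fiber of $g$. ∎

### 5.2 Proofs of Theorem 1.3 and Corollary 1.4

*Proof of Theorem 1.3.* Set $\alpha=\varepsilon/60$, $r=h(d,\alpha)$ and $k=h(d^*,\alpha)$. By Lemma 5.1, every distribution in the class is within $\varepsilon/30+2\alpha=\varepsilon/15$ of an $(r,k)$-block distribution. Theorem 4.2 therefore gives a non-adaptive $\varepsilon$-learner. For a large enough absolute constant $C$, it uses
$$O(r/\varepsilon^2)\le(C/\varepsilon)^{d+2}\ \text{ samples}\qquad\text{and}\qquad O(rk/\varepsilon^4)\le(C/\varepsilon)^{d+d^*+4}\ \text{ queries}.$$
Finally, $d+d^*+4=2^{d+1}+d+3$. ∎

*Proof of Corollary 1.4.* Let $\mathcal P$ be the property, and run the $\varepsilon/2$-learner of Theorem 1.3. Accept exactly when it outputs a distribution $D'$ that is $\varepsilon/2$-close to some $D''\in\mathcal P$.

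If $D\in\mathcal P$, then with probability at least $2/3$ the learner outputs $D'$ with $d_{EM}(D,D'_\sigma)<\varepsilon/2$ for some $\sigma$. In that case $D''=D_{\sigma^{-1}}\in\mathcal P$ causes acceptance.

Conversely, if we accept and $D'$ is $\varepsilon/2$-accurate, then $d_{EM}(D,D''_\sigma)<\varepsilon$ for some $\sigma$, and $D''_\sigma\in\mathcal P$. So an input at distance at least $\varepsilon$ from $\mathcal P$ is accepted only when the learner outputs an inaccurate distribution. This has probability at most $1/3$. ∎

## A A probability result

**Observation A.1 (Deviation of a weighted average).** Let $\xi_i$ be independent copies of a $[0,1]$-valued random variable $\xi$, and let $w_i\in[0,1/m]$ be fixed weights that sum to $1$. Then
$$\mathbb E\Big|\sum_iw_i\xi_i-\mathbb E\xi\Big|\ \le\ \sqrt{\frac{\mathrm{Var}(\xi)}m}\ \le\ \frac1{2\sqrt m}.$$

*Proof.* By Jensen's inequality, the square of the left side is at most
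$$\mathrm{Var}\Big(\sum_i w_i\xi_i\Big)=\mathrm{Var}(\xi)\sum_iw_i^2\le\frac{\mathrm{Var}(\xi)}m.$$
A variable with values in $[0,1]$ has variance at most $1/4$. ∎
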